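\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[left=1in,right=1in,bottom=1.5in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

\title{Rational cubic fourfolds beyond discriminant 42}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth rational cubic fourfold need not lie in any Hassett divisor of discriminant at most $42$. We construct nine new $18$-dimensional families of rational cubic fourfolds, four of which are contained in none of these divisors. We also construct a $10$-dimensional family whose general member has no labelling of discriminant below $122$, apart from $44$, $84$ and $92$. The examples come from a rationality criterion expressed through chains of $2$-neighbours of the lattice of algebraic cycles.
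\end{abstract}

\maketitle

\section{Introduction}

Deciding which smooth complex cubic fourfolds are rational is a classical open problem. The very general cubic is irrational \cite{KKPY25}, and the rational ones are confined to the Hassett divisors $\calC_d$ of \cite{Has00}. Further obstructions appear in \cite{Gue26,Fay26}. The expectation that an associated K3 surface forces rationality has recently been refuted for very general cubics of sufficiently large discriminant \cite{OAI26}. The extent of the rational locus is therefore unclear even conjecturally.

The known constructions all take place in small discriminant. Every cubic in $\calC_{14}$, $\calC_{26}$, $\calC_{38}$ or $\calC_{42}$ is rational \cite{BD85,BRS19,RS19,RS23}. There are countably many further families inside each of $\calC_8$, $\calC_{18}$ and $\calC_{24}$ \cite{Has99,AHTV19,Has24}, and Singh has determined the rational members of $\calC_8$ \cite{Sin26}. Fan and Lai found additional families inside $\calC_{20}$ \cite{FL23}. To our knowledge, every smooth rational cubic fourfold in the literature lies in $\calC_d$ for some
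\begin{equation}\label{eqn: known}
d\leq 26\qquad\text{or}\qquad d\in\{38,42\}.
\end{equation}

This raises the question of whether every rational cubic fourfold has a labelling of discriminant at most $42$. We prove that the answer is no.

\begin{theorem}[Theorem \ref{thm: nine}]\label{thm: main}
There are nine distinct $18$-dimensional families of smooth rational cubic fourfolds whose general members lie in none of the divisors listed in \eqref{eqn: known}. For four of these families, the general member lies in no $\calC_d$ with $d\leq 42$.
\end{theorem}

In higher codimension one can avoid many more divisors.

\begin{theorem}[Theorem \ref{thm: deep}]\label{thm: main deep}
For each $1\leq k\leq 5$ there is a $(20-2k)$-dimensional family of smooth rational cubic fourfolds whose general member lies in $\calC_d$ only if
\[
d\in\{44,84,92\}\qquad\text{or}\qquad d\geq 32+18k.
\]
\end{theorem}

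None of $44$, $84$, $92$ is admissible, that is, the discriminant of a labelling with an associated K3 surface. Taking $k=5$, we obtain rational cubics that lie in no admissible Hassett divisor of discriminant below $122$. They would remain new even if $\calC_{62}$, $\calC_{74}$, $\calC_{78}$, $\calC_{86}$, $\calC_{98}$ and $\calC_{114}$ were all shown to parametrise rational cubics.

Both theorems follow from one criterion. Write $A(X)$ for the lattice of integral Hodge classes in $H^4(X,\bZ)$, and $\eta_X$ for the square of the hyperplane class. We give $Q(X):=A(X)/\bZ\eta_X$ the form
\[
b(x,y):=3\,x\cdot y-(x\cdot\eta_X)(y\cdot\eta_X),
\]
and call $d(x):=b(x,x)$ the \textbf{norm} of $x$. Thus $X\in\calC_d$ if and only if $Q(X)$ has a primitive vector of norm $d$.

\begin{definition}\label{def: neighbour}
Let $(Q,b)$ be an even lattice and let $s\in Q$ have norm $44$. Write $Q_\ev$ and $Q_\odd$ for the sets of $x\in Q$ with $b(x,s)$ even and odd, respectively. The \textbf{neighbour} of $Q$ at $s$ is
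\[
Q^s:=Q_\ev\cup\left(Q_\odd+\tfrac12 s\right)\subset Q\otimes\bQ.
\]
\end{definition}

This is again an even lattice. It has the same determinant as $Q$, and $(Q^s)^s=Q$. When $Q_\odd$ is nonempty, $Q^s$ is a $2$-neighbour of $Q$ in the sense of Kneser \cite{Kne57}.

\begin{theorem}[Theorem \ref{thm: criterion}]
Let $X$ be a smooth cubic fourfold. Suppose that, starting from a sublattice of $Q(X)$ and passing repeatedly to neighbours, one can reach a lattice containing a vector of norm $14$, $26$, $38$ or $42$. Then $X$ is rational.
\end{theorem}

The geometric input is a theorem of Brooke and Marquand \cite{BM26}, who use a Cremona transformation centred on an Enriques surface to show that a very general member of $\calC_{44}$ is birational to a second, non-isomorphic cubic. We describe the Hodge structure of the second cubic in a way that makes sense at every point of $\calC_{44}$, which allows the construction to be repeated. The idea of obtaining new rational cubics by moving known ones along a Cremona transformation and then specializing is due to Fan and Lai \cite{FL23}, who applied it to the Veronese surface. Theirs is the closest earlier work.

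\begin{remark}
We do not determine the rational locus, and we do not obtain a new Hassett divisor of rational cubics. All of our families are proper subvarieties of $\calC_{44}$.
\end{remark}

\subsection*{Outline}
Section~\ref{sec: periods} collects the facts we need about periods and shows that suitable lattices are realised by smooth cubics. In Section~\ref{sec: neighbours} we construct the neighbour of a cubic in $\calC_{44}$ and show that the two are birational. The criterion is proved in Section~\ref{sec: criterion}. Sections~\ref{sec: nine} and~\ref{sec: deep} contain the proofs of Theorems~\ref{thm: main} and~\ref{thm: main deep}.

\section{Periods of cubic fourfolds}\label{sec: periods}

We work over $\bC$. It is convenient to treat the Hodge structure of a cubic fourfold abstractly.

\begin{definition}
A \textbf{cubic triple} $(M,\eta,\omega)$ consists of
\begin{itemize}
\item a unimodular lattice $M$ of signature $(21,2)$,
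\item a vector $\eta\in M$ with $\eta^2=3$ and $x^2\equiv x\cdot\eta\pmod 2$ for all $x\in M$, and
\item a vector $\omega\in\eta^\perp\otimes\bC$, taken up to scale, with $\omega^2=0$ and $\omega\cdot\overline\omega<0$.
\end{itemize}
\end{definition}

A smooth cubic $X$ gives the cubic triple $(H^4(X,\bZ),\eta_X,H^{3,1}(X))$; see \cite[Section 2]{Has00}. The pair $(M,\eta)$ is unique up to isomorphism. Indeed, $\eta^\perp$ is an even lattice of signature $(20,2)$ with discriminant group $\bZ/3\bZ$, whose discriminant form is determined by $\eta^2=3$. It is therefore unique by \cite[Corollary 1.13.3]{Nik79}, and the two ways of gluing it to $\bZ\eta$ differ by $-1$ on $\eta^\perp$. As a model we take
\begin{equation}\label{eqn: model}
\Lambda=\bZ^3\oplus E_8^{\oplus2}\oplus U^{\oplus 2},\qquad \eta=(1,1,1)\in\bZ^3.
\end{equation}

For a cubic triple, put $A=M\cap\omega^\perp$ and $Q=A/\bZ\eta$, with the form $b$ and norm $d$ defined as in the introduction. The lattice $Q$ is even and positive definite. The homomorphism $\epsilon:Q\to\bZ/3\bZ$ given by $x\mapsto x\cdot\eta$ satisfies
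\begin{equation}\label{eqn: mod 3}
b(x,y)\equiv-\epsilon(x)\epsilon(y)\pmod 3.
\end{equation}
We will use two consequences. First, every norm is congruent to $0$ or $2$ modulo $6$. Second, if $d(s)=44$ then $\epsilon(s)\neq0$, so that
\begin{equation}\label{eqn: divisible}
3\mid b(x,s)\iff 3\mid d(x).
\end{equation}

\begin{theorem}[Voisin \cite{Voi86}; Laza \cite{Laz10}, Looijenga \cite{Loo09}]\label{thm: Torelli}
Two smooth cubic fourfolds with isomorphic cubic triples are isomorphic. A cubic triple comes from a smooth cubic fourfold if and only if $Q$ has no vector of norm $2$ or $6$.
\end{theorem}

In particular, every nonzero vector of $Q(X)$ has norm at least $8$.

Given a lattice $Q$, let $\calC_Q$ be the locus of smooth cubics $X$ for which $Q$ embeds primitively in $Q(X)$. As a Noether--Lefschetz locus, it is a closed algebraic subset of the moduli space. Such loci are studied systematically by Yang and Yu \cite{YY23}; we include a proof of the existence statement that we need.

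\begin{lemma}\label{lem: existence}
Let $(Q,b)$ be an even positive definite lattice of rank $r\leq 10$ with no vector of norm $2$ or $6$. Suppose that some homomorphism $\epsilon:Q\to\bZ/3\bZ$ satisfies \eqref{eqn: mod 3}. Then $\calC_Q$ is nonempty. Each of its components has dimension $20-r$, and a very general member $X$ of any component has $Q(X)\cong Q$.
\end{lemma}
\begin{proof}
Fix a basis $e_1,\dots,e_r$ of $Q$ and integers $t_i\equiv\epsilon(e_i)\pmod 3$. The symmetric matrix
\[
G_{il}=\tfrac13\bigl(b(e_i,e_l)-2t_it_l\bigr)
\]
has integer entries and even diagonal. Its determinant is a polynomial in the $t_i$ with nonzero constant term, so we may choose the $t_i$ in their residue classes to make $G$ nondegenerate. Since $3G$ differs from a positive definite matrix by one of rank at most one, $G$ has signature $(r,0)$ or $(r-1,1)$.

By \cite[Theorem 1.12.4]{Nik79}, an even lattice of rank at most $10$ and of such a signature embeds primitively in $E_8^{\oplus2}\oplus U^{\oplus2}$. Let $u_1,\dots,u_r$ be a basis, with Gram matrix $G$, of a primitive sublattice. In the model \eqref{eqn: model}, set
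\[
x_i=(t_i,0,0)+u_i,\qquad A=\langle\eta,x_1,\dots,x_r\rangle.
\]
Then $b(x_i,x_l)=2t_it_l+3G_{il}=b(e_i,e_l)$, so $A/\bZ\eta\cong Q$ and $A$ is positive definite. If a rational combination of $\eta$ and the $x_i$ lies in $\Lambda$, then projecting away from $\bZ^3$ shows that the coefficients of the $x_i$ are integers, and hence so is that of $\eta$. Thus $A$ is primitive.

Now let $A\ni\eta$ be any primitive sublattice of $\Lambda$ with $A/\bZ\eta\cong Q$. Its orthogonal complement has signature $(20-r,2)$. The periods $\omega$ orthogonal to $A$ form a manifold of dimension $20-r$, and a very general one satisfies $\Lambda\cap\omega^\perp=A$. All the assertions now follow from Theorem~\ref{thm: Torelli}.
\end{proof}

\section{Neighbours of cubics in $\calC_{44}$}\label{sec: neighbours}

The goal of this section is the following statement, in which $X$ is not assumed to be general.

\begin{theorem}\label{thm: neighbour}
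Let $X$ be a smooth cubic fourfold and let $s\in Q(X)$ have norm $44$. If $Q(X)^s$ has no vector of norm $2$ or $6$, then $X$ is birational to a smooth cubic fourfold $Y$ with $Q(Y)\cong Q(X)^s$.
\end{theorem}

We build the cubic triple of $Y$ in Section~\ref{subsec: construction}. In Section~\ref{subsec: very general} we prove birationality for very general $X$, and in Section~\ref{subsec: specialization} we remove that assumption.

\subsection{Constructing the neighbouring triple}\label{subsec: construction}
Let $(M,\eta,\omega)$ be a cubic triple and let $s\in Q$ have norm $44$. As $Q$ is even, $s$ is primitive. Replacing $s$ by $-s$ does not change $Q^s$, so we may assume $\epsilon(s)=1$. Then $s$ has a unique lift to $A$, still denoted by $s$, with $s\cdot\eta=10$, and this lift has $s^2=48$. Put
\[
K=\langle\eta,s\rangle,\qquad T=K^\perp\subset M,\qquad \gamma=3s-10\eta.
\]
The sublattice $K$ and the vector $\gamma$ are primitive in $M$, and
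\[
\gamma\cdot\eta=0,\qquad\gamma\cdot s=44,\qquad\gamma^2=132.
\]
Split $M=M_\ev\sqcup M_\odd$ according to the parity of $x\cdot\gamma$. Note that $K\oplus T\subset M_\ev$, and that $M_\odd$ is nonempty because $M$ is unimodular. Define
\[
M^s:=M_\ev\cup\left(M_\odd+\tfrac12\gamma\right)\subset M\otimes\bQ.
\]

\begin{lemma}\label{lem: triple}
The triple $(M^s,\eta,\omega)$ is a cubic triple, and its lattice of Hodge classes modulo $\eta$ is $Q^s$. The sublattices $K$ and $T$ are primitive in $M^s$.
\end{lemma}
\begin{proof}
Since $\gamma\in M_\ev$, the set $M^s$ is a group containing $M_\ev$ with index two. The vector $\frac12\gamma$ pairs integrally with $M_\ev$, and for $x,y\in M_\odd$ we have
\[
\left(x+\tfrac12\gamma\right)\cdot\left(y+\tfrac12\gamma\right)=x\cdot y+\tfrac12(x\cdot\gamma+y\cdot\gamma)+33\in\bZ.
\]
Hence $M^s$ is an integral lattice. It is unimodular because $M_\ev$ also has index two in $M$. Taking $y=x$ above gives
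\[
\left(x+\tfrac12\gamma\right)^2\equiv x^2\equiv x\cdot\eta=\left(x+\tfrac12\gamma\right)\cdot\eta\pmod 2,
\]
so we have a cubic triple.

Let $x\in M_\odd$. If $x+\frac12\gamma$ were in $K\otimes\bQ$, then $x$ would lie in $K\subset M_\ev$. If it were in $T\otimes\bQ$, then $x\cdot\gamma$ would equal $-66$. Both are impossible, so $K$ and $T$ remain primitive.

Finally, $\gamma$ is orthogonal to $\omega$, so the Hodge classes of $M^s$ are the elements of $A\cap M_\ev$ and of $(A\cap M_\odd)+\frac12\gamma$. For $x\in A$ we have $x\cdot\gamma=b(x,s)$. Modulo $\bQ\eta$ we have $\frac12\gamma=s+\frac12s$, with $s\in Q_\ev$. The quotient by $\bZ\eta$ is therefore $Q^s$.
\end{proof}

Let $\iota$ be the isometry of $M\otimes\bQ$ that acts as $1$ on $K$ and as $-1$ on $T$. It fixes $\eta$ and the line spanned by $\omega$.

\begin{lemma}\label{lem: four}
The unimodular overlattices of $K\oplus T$ in which $K$ and $T$ are both primitive are $M$, $\iota M$, $M^s$ and $\iota M^s$.
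\end{lemma}
\begin{proof}
Such overlattices correspond to the isomorphisms $K^\vee/K\to T^\vee/T$ that reverse the sign of the discriminant bilinear form. Any two of these differ by an isometry of $K^\vee/K$. The Gram matrix
\[
\begin{pmatrix}3&10\\10&48\end{pmatrix}
\]
of $K$ has coprime entries, so $K^\vee/K$ is cyclic of order $44$. Its isometries are the solutions $\pm1,\pm21$ of $u^2\equiv1\pmod{44}$. There are thus exactly four overlattices.

It remains to see that the four listed ones are distinct. Applying $\iota$ multiplies the gluing isomorphism by $-1$, which changes its $11$-primary part. On the other hand, $M$ and $M^s$ are different, since $\frac12\gamma\notin M$, but they coincide after inverting $2$.
\end{proof}

\subsection{The very general case}\label{subsec: very general}
Write $T(X)=A(X)^\perp$ for the transcendental lattice. We use the following result.

\begin{theorem}[{Brooke--Marquand \cite[Theorem 1.1 and Section 3.4]{BM26}}]\label{thm: BM}
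Outside a countable union of proper closed subvarieties of $\calC_{44}$, every $X$ has $A(X)$ of rank two and is birational to a smooth cubic $Y\in\calC_{44}$ such that $Y\not\cong X$ and $T(Y)$ is Hodge isometric to $T(X)$.
\end{theorem}

In their construction, $X$ and $Y$ have a common blow-up, with an Enriques surface as the centre on each side. The Hodge isometry comes from the blow-up formula, since an Enriques surface has $p_g=0$.

\begin{proposition}\label{prop: very general}
Let $X$ and $Y$ be as in Theorem~\ref{thm: BM}, let $(M,\eta,\omega)$ be the cubic triple of $X$, and let $s$ generate $Q(X)$. Then the cubic triple of $Y$ is isomorphic to $(M^s,\eta,\omega)$.
\end{proposition}
\begin{proof}
Here $A(X)=K$ and $T(X)=T$. As $T(Y)$ has rank $21$, the lattice $A(Y)$ has rank two and discriminant $44$. By Section~\ref{subsec: construction}, there is an isometry $A(Y)\cong K$ taking $\eta_Y$ to $\eta$. Together with the Hodge isometry $T(Y)\cong T$, it identifies the cubic triple of $Y$ with $(N,\eta,\omega)$, where $N$ is one of the four lattices of Lemma~\ref{lem: four}.

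The triples given by $N$ and $\iota N$ are isomorphic, so we may assume that $N$ is $M$ or $M^s$. If $N=M$, then $Y\cong X$ by Theorem~\ref{thm: Torelli}, a contradiction.
\end{proof}

\begin{remark}
The gluing isomorphisms of $M$ and $M^s$ differ by the unit $-21\equiv23\pmod{44}$. This agrees with the multiplier computed by intersection theory in \cite[Section 3.4]{BM26}.
\end{remark}

\subsection{Specialization}\label{subsec: specialization}
Kontsevich and Tschinkel \cite[Theorem 1]{KT19} prove the following: if two smooth proper families over a smooth connected complex curve $C$ have generic fibres that are birational over $\bC(C)$, then their fibres over each closed point of $C$ are birational. It is noted in \cite{BM26} that this applies to the pairs of Theorem~\ref{thm: BM}. Our families will only be holomorphic, so we use it in the standard form below. Let $\calU\subset|\calO_{\bP^5}(3)|$ be the open set of smooth cubics.

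\begin{lemma}\label{lem: closed}
The set $R\subset\calU\times\calU$ of pairs of birational cubics is a countable union of Zariski closed subsets.
\end{lemma}
\begin{proof}
Let $H_n$ be the set of quadruples $(X,Y,f,g)$, where $X,Y\in\calU$ and $f,g$ are $6$-tuples of forms of degree $n$ inducing mutually inverse birational maps between $X$ and $Y$. These are divisibility and non-divisibility conditions on forms of bounded degree, so $H_n$ is constructible. So is its image $R_n\subset\calU\times\calU$, and $R=\bigcup_nR_n$. It suffices to show that $\overline{R_n}\subset R$.

Given $w\in\overline{R_n}\setminus R_n$, choose an irreducible curve $C_0$ through $w$ whose general point lies in $R_n$, and an irreducible curve $C_1\subset H_n$ dominating $C_0$. Let $C$ be the normalisation of $C_0$ in $\bC(C_1)$. The two smooth families of cubics over $C$ have birational generic fibres, and some point of $C$ lies over $w$. Hence $w\in R$.
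\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: neighbour}]
Let $(M,\eta,\omega)$ be the cubic triple of $X$. By Lemma~\ref{lem: triple} and Theorem~\ref{thm: Torelli}, there is a smooth cubic $Y$ with cubic triple $(M^s,\eta,\omega)$, and $Q(Y)\cong Q(X)^s$.

Let $B$ be a small ball around $\omega$ in the $19$-dimensional period domain of $T=K^\perp$. The period map of cubic fourfolds is a local isomorphism. After shrinking $B$, we therefore have a holomorphic map
\[
\phi:B\to\calU\times\calU,\qquad \tau\mapsto(X_\tau,Y_\tau),
\]
with $\phi(\omega)=(X,Y)$, such that $X_\tau$ and $Y_\tau$ have cubic triples $(M,\eta,\tau)$ and $(M^s,\eta,\tau)$.

The map $B\to\calC_{44}$ given by $\tau\mapsto X_\tau$ has discrete fibres, and $\calC_{44}$ is irreducible of dimension $19$ \cite{Has00}. Hence Theorem~\ref{thm: BM} applies to $X_\tau$ for all $\tau$ outside a countable union of proper analytic subsets of $B$. For such $\tau$, Proposition~\ref{prop: very general} and Theorem~\ref{thm: Torelli} show that $X_\tau$ is birational to $Y_\tau$.

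Thus $B$ is covered by these proper analytic subsets together with the preimages under $\phi$ of the closed sets in Lemma~\ref{lem: closed}. By Baire's theorem, one of the preimages has nonempty interior. Being analytic, it is all of $B$. In particular, $(X,Y)\in R$.
\end{proof}

\section{A rationality criterion}\label{sec: criterion}

We take as our starting point the known rational divisors.

\begin{theorem}[\cite{BD85,BRS19,RS19,RS23}, with \cite{KT19}]\label{thm: known}
Every smooth cubic fourfold in $\calC_{14}\cup\calC_{26}\cup\calC_{38}\cup\calC_{42}$ is rational.
\end{theorem}

These four discriminants are squarefree, so any vector with one of these norms is primitive. We first deal with the cubics to which Theorem~\ref{thm: neighbour} does not apply.

\begin{lemma}\label{lem: singular}
Let $X$ be a smooth cubic fourfold and let $s\in Q(X)$ have norm $44$. If $Q(X)^s$ has a vector of norm $2$ or $6$, then $X\in\calC_{14}\cup\calC_{26}$.
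\end{lemma}
\begin{proof}
Let $r$ be such a vector. It is not in $Q(X)$, so $r=x+\frac12s$ with $x\in Q(X)_\odd$. Then $j:=b(r,s)$ is odd, and after changing the sign of $r$ we may assume $j>0$. The vectors $r\pm\frac12s$ and $3r-\frac12s$ lie in $Q(X)$. Their norms are
\[
d\left(r\pm\tfrac12s\right)=d(r)\pm j+11,\qquad d\left(3r-\tfrac12s\right)=9d(r)-3j+11.
\]
The vector $r-\frac12s$ is nonzero, so its norm is at least $8$. This gives $j\leq d(r)+3$. Applying \eqref{eqn: divisible} to the neighbouring triple leaves four cases, and in each we find a vector of $Q(X)$ of norm $14$ or $26$:
\[
\begin{array}{c|cccc}
(d(r),j)&(2,1)&(2,5)&(6,3)&(6,9)\\ \hline
\text{vector}&r+\frac12s&3r-\frac12s&r-\frac12s&r+\frac12s\\
\text{norm}&14&14&14&26
\end{array}
\]
The lemma follows.
\end{proof}

\begin{theorem}\label{thm: criterion}
Let $X$ be a smooth cubic fourfold. Let $Q_0,\dots,Q_m$ be lattices such that $Q_0\subset Q(X)$ and each $Q_{i+1}$ is the neighbour of $Q_i$ at a vector of norm $44$. If $Q_m$ has a vector of norm $14$, $26$, $38$ or $42$, then $X$ is rational.
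\end{theorem}
\begin{proof}
We use induction on $m$, the case $m=0$ being Theorem~\ref{thm: known}. Let $m>0$ and write $Q_1=Q_0^s$. From Definition~\ref{def: neighbour} we see that $Q_1\subset Q(X)^s$.

If $Q(X)^s$ has a vector of norm $2$ or $6$, then $X$ is rational by Lemma~\ref{lem: singular} and Theorem~\ref{thm: known}. Otherwise, Theorem~\ref{thm: neighbour} gives a smooth cubic $Y$ birational to $X$ with $Q_1\subset Q(Y)$, and $Y$ is rational by induction.
\end{proof}

\section{Nine families of codimension two}\label{sec: nine}

Let $Q_{j,c}$ be the lattice with basis $s,x$ and Gram matrix
\[
\begin{pmatrix}44&j\\ j&c\end{pmatrix}.
\]
We consider the nine pairs $(j,c)$ below.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|c}
$(j,c)$ & $\det Q_{j,c}$ & $c-j+11$ & $d(s),\ d(x),\ d(s-x)$\\ \hline
$(3,30)$ & $1311$ & $38$ & $44,\ 30,\ 68$\\
$(15,30)$ & $1095$ & $26$ & $44,\ 30,\ 44$\\
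$(1,32)$ & $1407$ & $42$ & $44,\ 32,\ 74$\\
$(5,32)$ & $1383$ & $38$ & $44,\ 32,\ 66$\\
$(9,36)$ & $1503$ & $38$ & $44,\ 36,\ 62$\\ \hline
$(13,44)$ & $1767$ & $42$ & $44,\ 44,\ 62$\\
$(17,44)$ & $1647$ & $38$ & $44,\ 44,\ 54$\\
$(21,48)$ & $1671$ & $38$ & $44,\ 48,\ 50$\\
$(19,50)$ & $1839$ & $42$ & $44,\ 50,\ 56$
\end{tabular}
\end{center}

\begin{theorem}\label{thm: nine}
Let $Q=Q_{j,c}$ be one of the lattices in the table. Then:
\begin{enumerate}
\item $\calC_Q$ is nonempty of pure dimension $18$, and the nine loci have no component in common;
\item every member of $\calC_Q$ is rational;
\item no component of $\calC_Q$ is contained in a divisor listed in \eqref{eqn: known};
\item for the last four lattices, no component is contained in any $\calC_d$ with $d\leq42$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have
\[
d(us+vx)=(44-j)u^2+(c-j)v^2+j(u+v)^2,
\]
and the three coefficients are positive. For a primitive vector other than $\pm s$, $\pm x$ and $\pm(s-x)$, none of $u$, $v$, $u+v$ vanishes, so its norm is at least $44+c-j\geq59$. Hence every primitive vector of norm at most $42$ appears, up to sign, in the last column of the table.

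In particular, $Q$ is even and positive definite, and has no vector of norm $2$ or $6$. In each row $c\equiv-j^2\pmod3$, so \eqref{eqn: mod 3} holds with $\epsilon(s)=1$ and $\epsilon(x)=-j$. Lemma~\ref{lem: existence} applies, and a very general member of any component has $Q(X)\cong Q$. The determinants are distinct, which proves (1), and the last column gives (3) and (4).

Since $j$ is odd, $Q^s$ contains $x-\frac12s$. This vector has norm $c-j+11\in\{26,38,42\}$, so (2) follows from Theorem~\ref{thm: criterion}.
\end{proof}

The table is the complete list of what the criterion adds to \eqref{eqn: known} in codimension two, even if long chains are allowed.

\begin{proposition}
Let $X$ be a smooth cubic fourfold outside the divisors \eqref{eqn: known}, and suppose that $Q=Q(X)$ has rank two. If the hypothesis of Theorem~\ref{thm: criterion} holds, then $Q$ is one of the nine lattices in the table.
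\end{proposition}
\begin{proof}
We may assume $Q_0=Q$. Every nonzero vector of $Q$ has norm at least $30$, so Hermite's inequality gives $\det Q\geq\frac34\cdot30^2=675$. All the $Q_i$ have this determinant. Two independent vectors of norm at most $44$ in $Q_i$ span a sublattice of determinant at most $44^2<4\cdot675$, so they form a basis.

Consequently, any two independent vectors of norm $44$ in $Q_i$ are exchanged by an isometry, and $Q_i$ has only one neighbour up to isometry. It follows that $Q_{i+2}\cong Q_i$. Since $Q_0$ has no vector of norm $14$, $26$, $38$ or $42$, the lattice $Q_1=Q^s$ has such a vector $\sigma$, and $\sigma\notin Q$.

The integer $t=b(\sigma,s)$ is odd, and we may assume $t<0$. As $s,\sigma$ is a basis of $Q^s$, the vectors $s$ and $x=\sigma+\frac12s$ form a basis of $Q$. Thus $Q\cong Q_{j,c}$, where
\[
j=22+t\leq21,\qquad c=d(\sigma)+j-11\geq30.
\]
By \eqref{eqn: divisible}, we have $j\equiv1\pmod3$ if and only if $d(\sigma)=42$. This rules out $d(\sigma)=14$ and leaves
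\[
\begin{array}{c|l}
d(\sigma)&j\\ \hline
26&15,\ 17,\ 21\\
38&3,\ 5,\ 9,\ 11,\ 15,\ 17,\ 21\\
42&1,\ 7,\ 13,\ 19.
\end{array}
\]
For the five pairs $(j,c)=(17,32)$, $(21,36)$, $(11,38)$, $(15,42)$ and $(7,38)$, one of $x$ and $s-x$ has norm $38$ or $42$. The other nine pairs are those in the table.
\end{proof}

\section{Families of higher codimension}\label{sec: deep}

When $Q(X)$ has many vectors of norm $44$, the effects of successive neighbours can be made to accumulate.

Fix $1\leq k\leq5$ and put $m=2k-1$. On the rational vector space with basis $\sigma,s_1,\dots,s_m$, define a symmetric form by
\[
d(\sigma)=42,\qquad d(s_i)=44,\qquad b(s_i,s_l)=2\ \ (i\neq l),\qquad
b(\sigma,s_i)=\begin{cases}3&i\text{ odd},\\0&i\text{ even}.\end{cases}
\]
For $0\leq i\leq m$, set
\[
x_i=\sigma+\tfrac12(s_1+\dots+s_i),\qquad L_i=\langle x_i,s_1,\dots,s_m\rangle.
\]

\begin{lemma}\label{lem: chain}
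Each $L_i$ is an even lattice, and $L_{i-1}$ is the neighbour of $L_i$ at $s_i$ for $1\leq i\leq m$.
\end{lemma}
\begin{proof}
All the numbers $b(s_i,s_l)$ are even, so all the numbers $b(x_i,s_l)$ are integers. Moreover,
\[
b(x_{i-1},s_i)=b(\sigma,s_i)+i-1
\]
is odd for every $i$. Hence $d(x_i)=d(x_{i-1})+b(x_{i-1},s_i)+11$ is even, by induction.

The integer $b(x_i,s_i)=b(x_{i-1},s_i)+22$ is odd as well. The neighbour of $L_i$ at $s_i$ is therefore generated by $s_1,\dots,s_m$ and $x_i-\frac12s_i=x_{i-1}$.
\end{proof}

\begin{lemma}\label{lem: norms}
Every nonzero vector of $L_m$ has norm $44$, $84$, $92$, or at least $32+18k$.
\end{lemma}
\begin{proof}
A vector of $L_m$ has the form $v=n\sigma+\sum c_is_i$, with $n\in\bZ$ and $c_i\in\bZ+\frac n2$. Its norm is
\[
d(v)=42n^2+\sum_{i\text{ odd}}(42c_i^2+6nc_i)+\sum_{i\text{ even}}42c_i^2+2\Bigl(\sum_ic_i\Bigr)^2.
\]
There are $k$ odd indices and $k-1$ even ones. We may assume $n\geq0$, and we note that $32+18k\leq122$.

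Suppose $n=0$. If $\sum c_i^2=1$, then $d(v)=44$. If $\sum c_i^2=2$, then $d(v)$ is $84$ or $92$. For any other nonzero $v$ we have $d(v)\geq126$.

Suppose $n=1$. Each $c_i$ lies in $\bZ+\frac12$, and so does $\sum c_i$ because $m$ is odd. Hence
\[
d(v)\geq42+\tfrac{15}2k+\tfrac{21}2(k-1)+\tfrac12=32+18k.
\]

Suppose $n\geq2$. Completing the square gives $42c_i^2+6nc_i\geq-\frac3{14}n^2$. Therefore
\[
d(v)\geq\left(42-\tfrac{3k}{14}\right)n^2>160.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm: deep}
Let $1\leq k\leq5$ and $Q=L_{2k-1}$. Then $\calC_Q$ is nonempty of pure dimension $20-2k$, and all of its members are rational. A general member of any component lies in no $\calC_d$ with $d<32+18k$ and $d\notin\{44,84,92\}$.
\end{theorem}
\begin{proof}
The lattice $Q$ has rank $2k\leq10$. By Lemmas~\ref{lem: chain} and~\ref{lem: norms}, it is even and positive definite and has no vector of norm $2$ or $6$.

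On $L_0$, the congruence \eqref{eqn: mod 3} holds with $\epsilon(\sigma)=0$ and $\epsilon(s_i)=1$. Since $2$ is invertible modulo $3$, both $\epsilon$ and the congruence extend to $L_0\otimes\bZ[\frac12]$, which contains $Q$. Lemma~\ref{lem: existence} now gives nonemptiness and the dimension.

A very general member of any component has $Q(X)\cong Q$. By Lemma~\ref{lem: norms}, it avoids the finitely many divisors in the statement, and hence so does a general member.

Finally, by Lemma~\ref{lem: chain}, the sequence $L_m,L_{m-1},\dots,L_0$ is a chain of neighbours starting at $Q$. Its last term contains the vector $\sigma$ of norm $42$. Every member of $\calC_Q$ is therefore rational by Theorem~\ref{thm: criterion}.
\end{proof}

\end{document}
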